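# Weighted walks around dissected polygons over arbitrary rings: diagonal form, inverse and all minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessenrodt diagonalized the matrix of weighted walks around a dissected polygon over a commutative ring of Laurent polynomials, with one variable for each piece. We prove a diagonal form with an independent weight at every corner of every piece. The weights lie in an arbitrary ring and need not commute or be invertible. In particular, Bessenrodt's matrix is already equivalent to a diagonal matrix over the polynomial ring. The proof rests on a division-free splitting theorem, which also extends the determinant gluing formula for weak friezes. We then compute the inverse and all minors of the matrix. For weights that are powers of one variable $t$, we decide when it has a Smith normal form over $\mathbb Z[t]$.

## 1. Introduction

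### Setting

Label the vertices of a convex $n$-gon counterclockwise by $V=\{1,\dots,n\}$, read modulo $n$. Intervals such as $(i,j)$ and $[i,j]$ are taken counterclockwise. Fix a dissection by noncrossing diagonals into $m$ *pieces*. We identify a piece $\alpha$ with its vertex set and put $d_\alpha=|\alpha|$. The word *diagonal*, applied to a chord, always means a diagonal of the dissection.

For $i\ne j$, a *walk* from $i$ to $j$ assigns to every $v\in(i,j)$ a piece $p(v)\ni v$, using each piece $\alpha$ at most $d_\alpha-2$ times. There are no walks from $i$ to $i$.

Let $R$ be an associative ring with $1$. Choose an *edge weight* $q_v\in R$ for each boundary edge from $v$ to $v+1$, and a *corner weight* $x_{\alpha,v}\in R$ for each piece $\alpha$ and each $v\in\alpha$. The weight of a walk is the ordered product

$$q_i\prod_{v\in(i,j)}\bigl(x_{p(v),v}\,q_v\bigr).\tag{1}$$

Its *reduced weight* is this product with the initial $q_i$ omitted.

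Let $w_{ij}$ be the total weight of the walks from $i$ to $j$. Let $A_{uj}$ be the total reduced weight of the walks from $u-1$ to $j$. Then $W=(w_{ij})$ and $A=(A_{uj})$ satisfy

$$W=SA,\qquad A_{uu}=1,\qquad A_{u,u-1}=0,$$

where $S_{i,i+1}=q_i$ and all other entries of $S$ vanish. If all $q_i=1$, then $W$ is $A$ with its rows shifted cyclically.

Write $[k]_y=1+y+\dots+y^{k-1}$ and $\varepsilon=q_1\cdots q_n$.

### Previous results

With all weights equal to $1$, Broline, Crowe and Isaacs [BCI] proved that $\det W=-(-2)^{n-2}$ for triangulations. Baur and Marsh [BM] extended this to cluster variables. Bessenrodt, Holm and Jørgensen [BHJ] found the determinant and the integral Smith form for $d$-angulations.

Bessenrodt [B, Theorem 4.4] treated arbitrary dissections, with commuting indeterminates $q_v$ and $x_{\alpha,v}=x_\alpha$. Put $c=\prod_\alpha x_\alpha^{d_\alpha-2}$. She proved

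$$\det W=(-1)^{n-1}\varepsilon\prod_\alpha[d_\alpha-1]_{\varepsilon cx_\alpha^2}.$$

She also proved that, over $\mathbb Z[x^{\pm1},q^{\pm1}]$, the matrix $W$ is equivalent to the diagonal matrix with these $m$ factors and $n-m$ ones. Finally, she computed the adjacent $2\times2$ minors [B, Theorem 5.1].

The strongest later results I know of concern the weak friezes of Çanakçı and Jørgensen [ÇJ]. Holm and Jørgensen [HJ, Theorem 3.3] proved that the determinant of a symmetric weak frieze over a field is multiplicative under gluing, up to an explicit factor. Cuntz, Holm and Jørgensen [CHJ] extended this to Dieudonné determinants of nonsymmetric weak friezes over skew fields. Both results concern determinants, and both require invertible values on the gluing diagonal.

### New results

Let $\pi_\alpha(v)$ be the piece containing $v$ that is nearest to $\alpha$ in the dual tree of the dissection. Put

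$$y_\alpha=\prod_{v=1}^n\bigl(x_{\pi_\alpha(v),v}\,q_v\bigr),\qquad f_\alpha=[d_\alpha-1]_{y_\alpha}.$$

Number the $f_\alpha$ as $f_1,\dots,f_m$ in any order. Let $E_n(R)$ be the group generated by the elementary matrices, meaning those that differ from the identity in one off-diagonal entry.

**Theorem A.** *For every ring $R$ and all corner and edge weights, there are $U,U'\in E_n(R)$ with*

$$A=U\operatorname{diag}(f_1,\dots,f_m,1,\dots,1)\,U'.$$

*If $R$ is commutative, then $\det W=(-1)^{n-1}\varepsilon f_1\cdots f_m$, and $W$ is equivalent over $R$ to*

$$\operatorname{diag}(q_1f_1,\dots,q_mf_m,q_{m+1},\dots,q_n).$$

The map $\pi_\alpha$ takes the value $\alpha$ exactly $d_\alpha$ times, and each other value $\beta$ exactly $d_\beta-2$ times. So for Bessenrodt's weights $y_\alpha=\varepsilon cx_\alpha^2$, and we recover her theorem. Theorem A strengthens it in three ways:

- The $m$ piece variables are replaced by $n+2m-2$ corner variables. These give different walks from $i$ to $j$ different monomials.
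- Nothing is inverted, so the diagonal form survives every specialization.
- The weights need not commute. They may be matrices, or generators of a free algebra.

We prove four further results.

- **Theorem B** splits $A$ into one block for each piece, for a much larger class of weights. This class includes all noncommutative weak friezes with invertible boundary values.
- **Theorem C** gives $A^{-1}$ over any ring, whenever it exists.
- **Theorem D** gives every minor of $W$ over a commutative ring. Corollary 7 deduces a formula without cancellation for a large family of principal minors.
- **Theorem E** gives a necessary and sufficient condition for a Smith normal form over $\mathbb Z[t]$.

### Conventions

For square matrices, write $M\sim M'$ if one is obtained from the other by these operations:

- adding a left multiple of a row to another row;
- adding a right multiple of a column to another column;
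- permuting rows and columns simultaneously.

If $M'$ is diagonal, the last operation is unnecessary. Indeed, permutation matrices normalize $E_n(R)$, and conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in E_2(R)$ swaps two diagonal entries.

If a principal block of $M$ is unitriangular, then $M\sim \mathbf 1\oplus M^\circ$, where $M^\circ$ is the Schur complement of that block. We call this *pivoting*. Here $\mathbf 1$ or $\mathbf 1_k$ denotes an identity matrix. The submatrix with rows $I$ and columns $J$, each in increasing order, is $M[I,J]$.

## 2. Blocks and run weights

For $v\in\alpha$, let $v^+$ and $v^-$ be the next and previous vertices of $\alpha$. The pieces contained in $[v,v^+]$ lie *behind* the side $vv^+$. Every piece other than $\alpha$ lies behind exactly one side of $\alpha$. A walk *exhausts* $\beta$ if it uses $\beta$ exactly $d_\beta-2$ times.

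**Lemma 1.** *Let $\alpha$ be a piece and $p$ a walk from $i$ to $j$.*

(a) *For $v\in\alpha$ there is exactly one walk from $v$ to $v^+$. It is the restriction of $\pi_\alpha$, and it exhausts all pieces behind $vv^+$.*

(b) *If $v\in\alpha$ and $(v^-,v^+)\subseteq(i,j)$, then $p(v)=\alpha$.*

(c) *For a piece $\alpha$ used by $p$, call the interval from its first use to its last use its span. Then $p=\pi_\alpha$ on the span of $\alpha$. Spans of distinct pieces are disjoint or strictly nested.*

*Proof.* (a) Use induction on $|(v,v^+)|$. The claim is trivial for a boundary edge. Otherwise, let $\beta$ be the other piece on this side, with vertices $v=z_0,z_1,\dots,z_{d_\beta-1}=v^+$. By induction, the walk is forced on each $(z_k,z_{k+1})$ and exhausts the pieces behind that side of $\beta$. So $z_1,\dots,z_{d_\beta-2}$ must all choose $\beta$. These choices do define a walk, and it has the stated properties.

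(b) By (a), the restrictions of $p$ to $(v^-,v)$ and $(v,v^+)$ exhaust every piece at $v$ other than $\alpha$.

(c) The first assertion follows from (a) and (b). A piece $\beta\neq\alpha$ used in the span of $\alpha$ is exhausted strictly inside that span. If two spans meet, one contains an endpoint of the other, so they are strictly nested. ∎

The maximal spans therefore partition $(i,j)$. We call them the *blocks* of the walk.

A *run* of $\alpha$ is an interval $[u,v]$ with $u,v\in\alpha$ and $1\le|\alpha\cap[u,v]|\le d_\alpha-2$. Every span is a run of its piece.

A system of *run weights* consists of edge weights $q_v$ and an arbitrary element $\omega_\alpha(u,v)\in R$ for each run of each piece. If a walk from $i$ has successive blocks $[u_k,v_k]$, belonging to the pieces $\alpha_k$, its weight is

$$q_i\prod_k\bigl(\omega_{\alpha_k}(u_k,v_k)\,q_{v_k}\bigr).\tag{2}$$

Reduced weights, $W$ and $A$ are defined as before. By Lemma 1(c), corner weights are the special case

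$$\omega_\alpha(u,v)=x_{\alpha,u}\,q_u\,x_{\pi_\alpha(u+1),u+1}\,q_{u+1}\cdots q_{v-1}\,x_{\alpha,v},$$

with $\omega_\alpha(u,u)=x_{\alpha,u}$.

For each piece $\alpha$, define three matrices indexed by $\alpha$:

- $S_\alpha$ has the entry $w_{vv^+}$ in position $(v,v^+)$, and zeros elsewhere.
- $\Omega_\alpha$ has the entry $\omega_\alpha(u,v)$ in position $(u,v)$ for each run $[u,v]$, and zeros elsewhere.
- $A_\alpha=\mathbf 1+\Omega_\alpha S_\alpha$.

Thus $A_\alpha$ is the matrix $A$ of the undissected polygon $\alpha$ with edge weights $w_{vv^+}$.

A diagonal $\{a,b\}$ cuts the polygon into dissected polygons $P=[b,a]$ and $Q=[a,b]$. Give the new edge $a\to b$ of $P$ the weight $w_{ab}$, and the new edge $b\to a$ of $Q$ the weight $w_{ba}$. Keep all other edge and run weights.

**Lemma 2.** *For $i,j\in P$, restriction is a weight-preserving bijection from the walks from $i$ to $j$ in the whole polygon to those in $P$. It preserves reduced weights if $i\ne a$. The symmetric statement holds for $Q$.*

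*Proof.* If $(i,j)$ is disjoint from $(a,b)$, nothing changes. Otherwise $(i,j)$ contains $(a,b)$. By Lemma 1(a), the walk is forced on $(a,b)$ and exhausts the pieces of $Q$ there. This gives the bijection.

If $[a,b]$ lies in one block, the product (2) is unchanged. If not, the blocks of the forced walk are blocks of the whole walk. Together with their adjacent edges, they contribute exactly the factor $w_{ab}$. ∎

Consequently, cutting does not change the matrices $A_\alpha$. Cutting repeatedly gives

$$W[\alpha,\alpha]=S_\alpha A_\alpha=S_\alpha+S_\alpha\Omega_\alpha S_\alpha.\tag{3}$$

## 3. Splitting without division

**Theorem B.** *For arbitrary run weights in any ring, there are square matrices $C_\alpha$ of size $d_\alpha-2$ such that*

$$A_\alpha\sim\mathbf 1_2\oplus C_\alpha\quad\text{for all }\alpha,\qquad A\sim\mathbf 1_2\oplus\bigoplus_\alpha C_\alpha.$$

*Proof.* If $m=1$, pivot on two consecutive indices. Their block is unitriangular because $A_{uu}=1$ and $A_{u+1,u}=0$.

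Suppose $m>1$, and cut along a diagonal $\{a,b\}$. Put

$$V_1=(b,a],\qquad V_2=(a,b],\qquad X=A[V_1,V_1],\qquad Y=A[V_2,V_2].$$

By Lemma 2, the reduced walk matrices of $P=V_1\cup\{b\}$ and $Q=V_2\cup\{a\}$ are

$$A_P=\begin{pmatrix}X&g\,w_{ab}\\g'&1\end{pmatrix},\qquad A_Q=\begin{pmatrix}Y&h\,w_{ba}\\h'&1\end{pmatrix}.$$

Here $g_u$ is the total reduced weight of the walks in $P$ from $u-1$ to $b$, with the final edge weight $w_{ab}$ omitted. The entry $g'_j$ is the total reduced weight of the walks in $P$ from $a$ to $j$. The column $h$ and row $h'$ are defined symmetrically. Since no walk joins a vertex to itself,

$$g_{b+1}=g'_a=h_{a+1}=h'_b=0.\tag{4}$$

Let $u\in V_1$ and $j\in V_2$. A walk from $u-1$ to $j$ passes through $a$. It uses only pieces of $P$ before $a$, and only pieces of $Q$ after $a$. There are two cases.

- If $a$ chooses a piece of $Q$, the walk splits into a walk in $P$ from $u-1$ to $a$ and a walk in $Q$ from $b$ to $j$.
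- If $a$ chooses a piece of $P$, it splits into a walk in $P$ from $u-1$ to $b$ and a walk in $Q$ from $a$ to $j$.

By Lemma 1(a), the first case is impossible for $j=b$ and the second for $u-1=b$, in agreement with (4). The two parts use disjoint sets of pieces. They can therefore be chosen independently, and their blocks concatenate. Hence

$$A_{uj}=X_{ua}h'_j+g_u\,q_a\,Y_{a+1,j}.\tag{5}$$

The symmetric formula holds for $u\in V_2$ and $j\in V_1$.

Let $\mathbf e_v$ denote a unit column vector, and set

$$B=\mathbf e_ah',\qquad B'=\mathbf e_bg',\qquad G=g\,q_a\mathbf e_{a+1}^T,\qquad G'=h\,q_b\mathbf e_{b+1}^T.$$

Then

$$A=\begin{pmatrix}X&XB+GY\\YB'+G'X&Y\end{pmatrix},$$

and (4) shows that the four products $BB'$, $B'B$, $GG'$, $G'G$ vanish. Since $w_{ab}=q_aY_{a+1,b}$ and $w_{ba}=q_bX_{b+1,a}$, we may define

$$X^\circ=X-GYB'=X-g\,w_{ab}\,g',\qquad Y^\circ=Y-G'XB=Y-h\,w_{ba}\,h'.$$

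Multiplying out and using the four vanishing products gives the key identity

$$A=\begin{pmatrix}\mathbf 1&G\\G'&\mathbf 1\end{pmatrix}\begin{pmatrix}X^\circ&0\\0&Y^\circ\end{pmatrix}\begin{pmatrix}\mathbf 1&B\\B'&\mathbf 1\end{pmatrix}.\tag{6}$$

The left factor equals $\left(\begin{smallmatrix}\mathbf 1&0\\G'&\mathbf 1\end{smallmatrix}\right)\left(\begin{smallmatrix}\mathbf 1&G\\0&\mathbf 1\end{smallmatrix}\right)$, so it lies in $E_n(R)$. The same argument applies to the right factor. Thus $A\sim X^\circ\oplus Y^\circ$. Pivoting also gives

$$A_P\sim X^\circ\oplus(1),\qquad A_Q\sim Y^\circ\oplus(1).$$

Now choose the diagonal so that $Q$ is a single piece $\alpha$, a leaf of the dual tree. By (4), $Y^\circ_{a+1,a+1}=1$. Pivoting there defines $C_\alpha$ with $Y^\circ\sim(1)\oplus C_\alpha$. Therefore

$$A_\alpha\sim\mathbf 1_2\oplus C_\alpha,\qquad A\sim X^\circ\oplus(1)\oplus C_\alpha\sim A_P\oplus C_\alpha.$$

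Induction on $m$, applied to $P$, completes the proof. ∎

### Relation to weak friezes

A *weak frieze* in the sense of [CHJ] is a matrix $(c_{ij})$ over $R$ with $c_{ii}=0$ and the following property. For every diagonal $\{a,b\}$, the entries $c_{ab}$ and $c_{ba}$ are units, and

$$c_{ij}=c_{ia}c_{ba}^{-1}c_{bj}+c_{ib}c_{ab}^{-1}c_{aj}\tag{7}$$

whenever the chord $\{i,j\}$ crosses $\{a,b\}$.

**Proposition 3.** *Every weak frieze whose entries $c_{i,i+1}$ are units equals $W$ for some run weights.*

*Proof.* Put $q_i=c_{i,i+1}$ and

$$\omega_\alpha(u,v)=c_{u^-u}^{-1}\,c_{u^-v^+}\,c_{vv^+}^{-1}.$$

(For triangles these are the noncommutative angles of Berenstein and Retakh [BR].) By (3), $w_{u^-v^+}=w_{u^-u}\,\omega_\alpha(u,v)\,w_{vv^+}$. Every pair of distinct vertices $i,j$ in a common piece with $j\neq i+1$ has the form $u^-,v^+$ for a run of some piece. Induction on $|(i,j)|$ therefore gives $w_{ij}=c_{ij}$ whenever $i,j$ share a piece.

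Multiply (5) on the left by $q_i$, where $i=u-1$. Since $w_{ba}h'_j=w_{bj}$ and $q_ig_uw_{ab}=w_{ib}$, the matrix $W$ satisfies (7). A weak frieze is determined by its restrictions to the pieces [CHJ, Theorem C], so $W=(c_{ij})$. ∎

For commutative $R$, Theorem B gives $\det A=\prod_\alpha\det A_\alpha$. Combining this with (3) and $W=SA$ yields

$$\det W\cdot\prod_{\text{diagonals }\{a,b\}}(-w_{ab}w_{ba})=\prod_\alpha\det W[\alpha,\alpha].\tag{8}$$

For symmetric weak friezes this is the gluing formula of [HJ]. The eliminations in [HJ] and [CHJ] use the inverses in (7), and those in [B] invert the weights. Identity (6) needs neither.

## 4. Proof of Theorem A

The next lemma is a noncommutative, division-free form of Bessenrodt's calculation for one polygon. Its first step is hers.

**Lemma 4.** *Let $d\ge2$. Let $T$ be a matrix indexed by $\mathbb Z/d$ whose only possibly nonzero entries are $T_{k,k+1}=t_k\in R$. Put $y=t_0t_1\cdots t_{d-1}$. Then*

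$$[d-1]_T\sim\mathbf 1_{d-1}\oplus\bigl([d-1]_y\bigr).$$

*Proof.* Let $M=[d-1]_T$ and $Z=T^{d-1}$. For $l=d-1,\dots,1$ in turn, subtract column $l-1$ times $t_{l-1}$ from column $l$. Columns $1,\dots,d-1$ become those of $M(\mathbf 1-T)=\mathbf 1-Z$.

The matrix $Z$ is supported on the positions $(l+1,l)$. So the block indexed by $1,\dots,d-1$ is now lower unitriangular and bidiagonal. Its Schur complement is

$$1+\sum_{k=1}^{d-1}(Z^{d-k})_{0k}\,M_{k0}.$$

We have $M_{10}=0$, and $M_{k0}=(T^{d-k})_{k0}$ for $k\ge2$. For $k\geq 2$ the $k$-th summand is therefore $(T^{d(d-k)})_{00}=y^{d-k}$. The total is $[d-1]_y$. ∎

*Proof of Theorem A.* Put $\Xi_\alpha=\operatorname{diag}(x_{\alpha,v})_{v\in\alpha}$ and $T_\alpha=\Xi_\alpha S_\alpha$. By Lemma 1(a),

$$(T_\alpha)_{vv^+}=\prod_{z\in[v,v^+)}\bigl(x_{\pi_\alpha(z),z}\,q_z\bigr).$$

It follows that

$$\Omega_\alpha=[d_\alpha-2]_{T_\alpha}\,\Xi_\alpha,\qquad A_\alpha=[d_\alpha-1]_{T_\alpha}.\tag{9}$$

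Lemma 4 now applies, with $y$ a cyclic rotation of the product $y_\alpha$.

The rotation does not matter. Pivoting $\left(\begin{smallmatrix}1&r\\-s&1\end{smallmatrix}\right)$ on either diagonal entry gives $(1)\oplus(1+rs)\sim(1)\oplus(1+sr)$. For $\xi,\eta\in R$, take $r=\xi$ and $s=[d-2]_{\eta\xi}\,\eta$. This gives

$$(1)\oplus([d-1]_{\xi\eta})\sim(1)\oplus([d-1]_{\eta\xi}).$$

Hence $\mathbf 1_2\oplus C_\alpha\sim A_\alpha\sim\mathbf 1_{d_\alpha-1}\oplus(f_\alpha)$. Apply this to the summands in Theorem B one at a time. A summand $\mathbf 1_2$ remains available after each step. This proves the first assertion.

Now let $R$ be commutative. The determinant formula follows from $\det S=(-1)^{n-1}\varepsilon$.

Up to a row permutation, $W=DA$, where $D=\operatorname{diag}(q_{u-1})_{u\in V}$. Write $A=U\Delta U'$ with $U,U'\in E_n(R)$ and $\Delta$ diagonal, placing $f_k$ in the position where $D$ has $q_k$. Let $F=\det\Delta$. Since $\varepsilon$ divides every $y_\alpha$, we have $F\equiv1\pmod\varepsilon$.

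Express $U$ as a product of elementary matrices. Multiply the off-diagonal entry of each factor by $F$, and call the resulting product $U_F$. Every diagonal entry of $\Delta$ divides $F$, so $U_F\Delta=\Delta U''$ for some $U''\in E_n(R)$. Also $UU_F^{-1}=\mathbf 1+\varepsilon N$ for some matrix $N$.

Let $D^*$ be the adjugate of $D$, so that $D^*D=\varepsilon\mathbf 1$. Then

$$DA=D(\mathbf 1+\varepsilon N)\Delta U''U'=(\mathbf 1+DND^*)\,(D\Delta)\,U''U'.$$

Finally, $\det(\mathbf 1+DND^*)=\det(\mathbf 1+\varepsilon N)=1$. So $W$ is equivalent to $D\Delta$ over $R$. ∎

## 5. The inverse

In sums, matrices indexed by subsets of $V$ are extended by zeros.

**Theorem C.** *For arbitrary run weights in any ring, $A$ is invertible if and only if every $A_\alpha$ is. In that case*

$$A^{-1}=\mathbf 1-\Bigl(\sum_\alpha\Gamma_\alpha\Bigr)S,\qquad\text{where }\Gamma_\alpha=A_\alpha^{-1}\Omega_\alpha.$$

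*For corner weights, $A$ is invertible if and only if every $f_\alpha$ is a unit. Then, with $d=d_\alpha$ and $T=T_\alpha$,*

$$\Gamma_\alpha=\bigl([d-1]_{T^d}\bigr)^{-1}\Bigl((\mathbf 1+T^{d-1})[d-2]_{T^d}-T^{d-2}[d-2]_{T^{d-1}}\Bigr)\Xi_\alpha.\tag{10}$$

The matrix inverted in (10) is diagonal. If the $q_i$ are also units, then $W^{-1}=S^{-1}-\sum_\alpha\Gamma_\alpha$. In particular, $(W^{-1})_{ij}=0$ unless $i$ and $j$ share a piece.

*Proof.* The invertibility criteria follow from Theorems B and A.

For $1\le|[u,v]|\le n-2$, let $\Omega_{uv}$ be the total weight of the walks from $u-1$ to $v+1$, with the first and last edge weights omitted. Set the other entries of $\Omega$ to zero. Then $A=\mathbf 1+\Omega S$.

For $u\in V$ and $v\in\alpha$, let $(L_\alpha)_{uv}$ be the total reduced weight of the walks from $u-1$ to $v$ that do not use $\alpha$. We claim that

$$\Omega=\sum_\alpha L_\alpha\Omega_\alpha,\qquad A[V,\alpha]=L_\alpha A_\alpha.\tag{11}$$

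Fix $\alpha$ and $i=u-1$, and choose $z\in\alpha$ with $i\in[z,z^+)$. Consider a walk from $i$ to $v\in\alpha$ that avoids $\alpha$. By Lemma 1(b), either $v=z^+$, or $v=z^{++}$ and $i\ne z$. The walk uses only pieces behind the sides of $\alpha$ between $z$ and $v$.

Let $[v,v']$ be any run of $\alpha$. The vertex $(v')^+$ comes no later than $z^-$ in the first case, and no later than $z$ in the second. So we can append $\pi_\alpha$ on $[v,v']$, and then the forced walk on $(v',(v')^+)$, without reaching $i$ again. The three parts use disjoint sets of pieces. Both extensions are therefore walks, and $[v,v']$ is a block of each.

The first extension produces, exactly once, every walk from $i$ whose last block belongs to $\alpha$. Summing over $\alpha$ gives the first identity in (11).

The second extension produces, exactly once, every walk from $i$ that uses $\alpha$ and ends at a vertex $j\in\alpha$. Indeed, by Lemma 1(b), the last use of $\alpha$ in such a walk is at $j^-$. Hence $A[V,\alpha]=L_\alpha+L_\alpha\Omega_\alpha S_\alpha$, which is the second identity.

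By (11), $A\sum_\alpha\Gamma_\alpha=\sum_\alpha L_\alpha\Omega_\alpha=\Omega$. Therefore

$$A\Bigl(\mathbf 1-\sum_\alpha\Gamma_\alpha S\Bigr)=A-\Omega S=\mathbf 1.$$

It remains to prove (10). The diagonal entries of $[d-1]_{T^d}$ are units, by Lemma 4 applied with each vertex of $\alpha$ as the index $0$. So (10) follows from (9) and the identity in $\mathbb Z[z]$

$$[d-1]_z\Bigl((1+z^{d-1})[d-2]_{z^d}-z^{d-2}[d-2]_{z^{d-1}}\Bigr)=[d-2]_z\,[d-1]_{z^d}.$$

To check it, multiply the left side by $1-z$. The result is

$$(1-z^{2d-2})[d-2]_{z^d}-z^{d-2}+z^{d(d-2)}=(1-z^{d-2})[d-1]_{z^d}.\qquad∎$$

## 6. All minors

In this section $R$ is commutative.

A *cell* is a piece or a diagonal, regarded as a set of vertices. A *slot* is a pair $(v,\sigma)$ with $\sigma$ a cell and $v\in\sigma$. Order the slots first by $v\in\{1,\dots,n\}$ and then by the angular order of the cells at $v$. At each vertex the cells alternate between pieces and diagonals, beginning and ending with a piece.

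Let $I,J\subseteq V$ with $|I|=|J|$. An *allocation* is a pair of maps $\rho$ on $V\setminus I$ and $\gamma$ on $V\setminus J$. Each map sends a vertex to a cell containing it, and we require $|\rho^{-1}(\sigma)|=|\gamma^{-1}(\sigma)|$ for every cell $\sigma$. Put

$$I_\sigma=\sigma\setminus\rho^{-1}(\sigma),\qquad J_\sigma=\sigma\setminus\gamma^{-1}(\sigma).$$

The increasing bijections $I_\sigma\to J_\sigma$ together define a bijection between the ordered sets of slots $\{(v,\sigma):v\in I_\sigma\}$ and $\{(v,\sigma):v\in J_\sigma\}$. Let $\operatorname{sgn}(\rho,\gamma)$ be its sign.

Let $\delta=\prod w_{ab}w_{ba}$, the product over all diagonals $\{a,b\}$. By Lemma 1(a), $\delta$ is a monomial in the weights.

**Theorem D.** *For arbitrary run weights and all $I,J$ with $|I|=|J|$,*

$$\delta^2\det W[I,J]=\sum_{(\rho,\gamma)}\operatorname{sgn}(\rho,\gamma)\prod_{\text{pieces }\alpha}\det W[I_\alpha,J_\alpha]\prod_{\text{diagonals }\tau}\det\bigl(-W[I_\tau,J_\tau]\bigr).\tag{12}$$

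For indeterminate weights one can cancel $\delta^2$ and then specialize, so (12) determines the minor over every commutative ring. For corner weights, Lemmas 5 and 6 evaluate all its terms in closed form. The sum is signed and may have cancellation.

*Proof.* Both sides are polynomials in the weights. We may therefore take the weights to be indeterminates and work in their field of fractions. Then $S$ and the $S_\alpha$ are invertible. So are the $A_\alpha$, whose determinants have constant term $1$.

Write $W_\sigma=W[\sigma,\sigma]$. By (3), $W_\alpha^{-1}=S_\alpha^{-1}-\Gamma_\alpha$. Every boundary edge is a side of one piece, and every diagonal is a side of two pieces, once in each direction. Hence $\sum_\alpha S_\alpha^{-1}=S^{-1}+\sum_\tau W_\tau^{-1}$. Theorem C now gives

$$W^{-1}=\sum_\alpha W_\alpha^{-1}-\sum_\tau W_\tau^{-1}.\tag{13}$$

(In this form, it is an instance of the classical local inverse formula for chordal patterns; see [SM].)

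Let $K=\bigoplus_\alpha W_\alpha\oplus\bigoplus_\tau(-W_\tau)$, indexed by the ordered slots. Let $M$ be the $0$–$1$ matrix with rows indexed by $V$ whose column $(v,\sigma)$ is $\mathbf e_v$. Then (13) and (8) say that

$$W^{-1}=MK^{-1}M^T,\qquad\det K=\delta^2\det W.$$

Identify $\rho$ with the set of slots $(v,\rho(v))$, and likewise for $\gamma$. The Cauchy–Binet formula gives

$$\det\bigl(W^{-1}[J^c,I^c]\bigr)=\sum_{(\rho,\gamma)}\det\bigl(K^{-1}[\gamma,\rho]\bigr).$$

Only allocations contribute, because $K^{-1}$ is a direct sum over the cells.

Apply Jacobi's complementary minor identity on both sides. On the left it introduces the sign $(-1)^{\sum I^c+\sum J^c}$. On the right, the exponent is the sum of the positions of the slots in $\rho$ and in $\gamma$. The position of $(v,\sigma)$ is congruent modulo $2$ to $v$ if $\sigma$ is a piece, and to $v+1$ otherwise. Since $\rho$ and $\gamma$ contain equally many slots on diagonals, the signs agree. Thus

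$$\frac{\det W[I,J]}{\det W}=\sum_{(\rho,\gamma)}\frac{\det K[\rho^c,\gamma^c]}{\det K}.$$

Sorting the rows and columns of $K[\rho^c,\gamma^c]$ by cells gives (12). ∎

For the rest of this section we use indeterminate corner and edge weights. Let $H(y)$ be the $n\times n$ matrix with $1$ above the main diagonal, $0$ on it and $y$ below it.

**Lemma 5.** *Fix $\alpha$ and put $\lambda_v=\prod_{1\le z<v}x_{\pi_\alpha(z),z}\,q_z$. For $I,J\subseteq\alpha$ with $|I|=|J|$,*

$$\det W[I,J]=\frac{\prod_{v\in J}\lambda_v}{\prod_{v\in I}\lambda_vx_{\alpha,v}}\,\det H(y_\alpha)[I,J].$$

*Proof.* By Lemma 1, the only walk between distinct $u,v\in\alpha$ is the restriction of $\pi_\alpha$. Hence $w_{uv}=H(y_\alpha)_{uv}\,\lambda_v/(\lambda_ux_{\alpha,u})$. ∎

**Lemma 6.** *Write $H=H(y)$. If $|I|=k\ge1$, then $\det H[I,I]=(-1)^{k-1}y\,[k-1]_y$.*

*If $I\ne J$ and $|I|=|J|$, write $I\setminus J=\{r_1<\dots<r_s\}$ and $J\setminus I=\{c_1<\dots<c_s\}$. Let $\mu$ count the elements of $I\cap J$ that lie between $r_l$ and $c_l$ for some $l$, and let $\nu=|I\cap J|-\mu$. Then*

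$$\det H[I,J]=\begin{cases}(-y)^\nu(1-y)^{s-1}&\text{if }r_1<c_1<r_2<\dots<r_s<c_s,\\(-1)^\nu y^{\mu+1}(y-1)^{s-1}&\text{if }c_1<r_1<c_2<\dots<c_s<r_s,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The principal case is clear for $k=1$. For $k\ge2$, we have $H[I,I]=T\,[k-1]_T$, where $T$ is as in Lemma 4 with weights $1,\dots,1,y$. That lemma gives the result.

Now let $I\ne J$. If $I\cap J\neq\emptyset$, some $z\in I\cap J$ is adjacent, in the linear order on $I\cup J$, to an element $r\in I\setminus J$ or $c\in J\setminus I$. Rows $z$ and $r$ then differ only in column $z$, or columns $z$ and $c$ differ only in row $z$.

Subtract and expand. This deletes $z$ from both sets and produces the factor $-\eta H_{rz}$ or $-\eta H_{zc}$. Here $\eta=-1$ if an odd number of elements of the symmetric difference precede $z$, and $\eta=1$ otherwise.

In the first listed case, the factor is $1$ for an element counted by $\mu$ and $-y$ for one counted by $\nu$. In the second case, the factors are $y$ and $-1$.

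We are reduced to $I\cap J=\emptyset$. If the two sets do not alternate, two rows or two columns coincide. If they alternate, the matrix has $1$ above the diagonal and $y$ below it. Its diagonal entries are all $1$ in the first case and all $y$ in the second. Subtracting consecutive rows gives the determinants $(1-y)^{s-1}$ and $y(y-1)^{s-1}$. ∎

**Corollary 7.** *Let $Z\subsetneq V$ contain at most one endpoint of each diagonal. Then*

$$\det W[Z^c,Z^c]=(-1)^{n-1-|Z|}\,\varepsilon\sum_p\ \prod_{v\in Z}x_{p(v),v}\prod_\alpha\bigl[d_\alpha-1-|p^{-1}(\alpha)|\bigr]_{y_\alpha}.$$

*The sum is over all maps $p$ that assign to each $v\in Z$ a piece containing it, using each $\alpha$ at most $d_\alpha-2$ times.*

*Proof.* Join each diagonal to its two adjacent pieces. This makes the cells into a tree, in which the cells containing a given vertex form a path.

Suppose an allocation has $\rho(v)\ne\gamma(v)$. Remove an edge $\alpha\tau$ on the path between these two cells. Any vertex $v'$ for which this edge separates $\rho(v')$ from $\gamma(v')$ lies in $\tau\cap Z=\{v\}$. So $\rho$ and $\gamma$ send different numbers of vertices to one side of the removed edge, a contradiction.

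Thus $\rho=\gamma$, and the sign is $+1$. If $\rho(v)$ is a diagonal, the term vanishes, because that diagonal contributes the $1\times1$ matrix $(0)$. So we may assume that $\rho=p$ takes pieces as values.

Each $I_\alpha$ is nonempty. With $k=|p^{-1}(\alpha)|$, Lemmas 5 and 6 give

$$\det W[I_\alpha,I_\alpha]=(-1)^k\det S_\alpha\cdot[d_\alpha-1-k]_{y_\alpha}\prod_{v\in p^{-1}(\alpha)}x_{\alpha,v}.$$

This vanishes for $k=d_\alpha-1$. Finally, $\prod_\alpha\det S_\alpha\prod_\tau\det(-W_\tau)=(-1)^{n-1}\varepsilon\delta^2$. Substitute into (12). ∎

The case $Z=\emptyset$ is the determinant formula of Theorem A.

**Example.** Take the heptagon of [B], with pieces $\{1,2,7\}$, $\{2,3,6,7\}$, $\{3,4,6\}$, $\{4,5,6\}$ of weights $a,b,c,d$, and all $q_v=1$. For $Z=\{1,5,6,7\}$ there are two maps $p$. The principal minor on $\{2,3,4\}$ is therefore

$$ab^2d\,(1+ab^2c^3d)+abcd\,(1+ab^4cd).$$

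This agrees with the direct value $w_{23}w_{34}w_{42}+w_{24}w_{43}w_{32}=(b+c)\bigl(abd+(ab^2cd)^2\bigr)$.

## 7. Smith normal form over $\mathbb Z[t]$

A *Smith normal form* is an equivalent diagonal matrix in which each entry divides the next. Over $\mathbb Z[t]$, a diagonal matrix need not have one.

Let all $q_v=1$, and let each corner weight be a positive power of $t$. Then $y_\alpha=t^{N_\alpha}$ for some $N_\alpha\geq1$. With $\Phi_e$ the $e$-th cyclotomic polynomial,

$$f_\alpha=\prod_{e\in\mathcal E_\alpha}\Phi_e(t),\qquad\mathcal E_\alpha=\{e:\ e\mid(d_\alpha-1)N_\alpha,\ e\nmid N_\alpha\}.$$

**Theorem E.** *The matrix $W$ has a Smith normal form over $\mathbb Z[t]$ if and only if there are no pieces $\alpha,\beta$ and integers $e\in\mathcal E_\alpha\setminus\mathcal E_\beta$, $e'\in\mathcal E_\beta\setminus\mathcal E_\alpha$ such that $e/e'$ is a prime power.*

*In that case the Smith form is $\operatorname{diag}(1,\dots,1,s_m,\dots,s_1)$, where $s_k$ is the product of the $\Phi_e$ for which $e$ lies in at least $k$ of the sets $\mathcal E_\alpha$. The condition holds whenever all $N_\alpha$ are equal, in particular when every corner weight is $t$.*

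*Proof.* By Theorem A, we may replace $W$ by $\operatorname{diag}(f_1,\dots,f_m,1,\dots,1)$.

We use the classical resultant formula [A]. For $e>e'$, the resultant of $\Phi_e$ and $\Phi_{e'}$ is $\pm p^{\varphi(e')}$ if $e/e'$ is a power of a prime $p$, and $\pm1$ otherwise. So these two monic polynomials lie in a common maximal ideal of $\mathbb Z[t]$ exactly when $e/e'$ is a prime power.

*Sufficiency.* The condition says that for every chain $\{e,ep,ep^2,\dots\}$ with $p$ prime, the intersections of the sets $\mathcal E_\alpha$ with that chain are totally ordered by inclusion.

Suppose two of the sets, $\mathcal E$ and $\mathcal E'$, are incomparable. Write their polynomials as $sr$ and $sr'$, where $s$ corresponds to $\mathcal E\cap\mathcal E'$. By the condition, $r$ and $r'$ generate the unit ideal. Hence $\operatorname{diag}(sr,sr')$ is equivalent to $\operatorname{diag}(s,srr')$.

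This replaces $\mathcal E,\mathcal E'$ by their intersection and union. On each chain it only permutes the intersections, so the condition persists. It also strictly increases the sum of the squared sizes of the sets, which is bounded. The process therefore ends with nested sets. Each $e$ lies in the same number of sets throughout, so we reach the stated form.

*Necessity.* Suppose that a Smith form exists and that $\alpha,\beta,e,e'$ violate the condition. Localize at a maximal ideal containing $\Phi_e$ and $\Phi_{e'}$. For every $k$, the ideal of $k\times k$ minors is principal.

Over a local domain, this forces the entries of a nonsingular diagonal matrix to be totally ordered by divisibility. Indeed, the ideal of entries is generated by one entry $f$. The ideal of $k\times k$ minors is then $f$ times the ideal of $(k-1)\times(k-1)$ minors of the remaining matrix. Cancel $f$ and use induction.

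But $\Phi_e$ and $\Phi_{e'}$ remain prime in the localization. The first divides $f_\alpha$ and not $f_\beta$, and the second divides $f_\beta$ and not $f_\alpha$. This is a contradiction.

Finally, suppose all $N_\alpha=N$. On any chain, the divisors of $(d_\alpha-1)N$ form an initial segment. Removing the divisors of $N$ from these segments leaves nested sets, so the condition holds. ∎

The condition can fail. For a quadrilateral cut into two triangles with piece weights $t$ and $t^5$, the two factors are $\Phi_{16}$ and $\Phi_{32}$. There is then no Smith normal form over $\mathbb Z[t]$. So the diagonal form in Theorem A cannot in general be improved to a Smith normal form.

## References

[A] T. M. Apostol, *Resultants of cyclotomic polynomials*, Proc. Amer. Math. Soc. 24 (1970), 457–462.

[B] C. Bessenrodt, *Conway–Coxeter friezes and beyond: Polynomially weighted walks around dissected polygons and generalized frieze patterns*, arXiv:1412.1726.

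[BCI] D. Broline, D. W. Crowe, I. M. Isaacs, *The geometry of frieze patterns*, Geom. Dedicata 3 (1974), 171–176.

[BHJ] C. Bessenrodt, T. Holm, P. Jørgensen, *Generalized frieze pattern determinants and higher angulations of polygons*, arXiv:1305.1098.

[BM] K. Baur, B. Marsh, *Categorification of a frieze pattern determinant*, arXiv:1008.5329.

[BR] A. Berenstein, V. Retakh, *Noncommutative marked surfaces*, Adv. Math. 328 (2018), 1010–1087.

[ÇJ] İ. Çanakçı, P. Jørgensen, *Friezes, weak friezes, and T-paths*, arXiv:2005.06230.

[CHJ] M. Cuntz, T. Holm, P. Jørgensen, *Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing*, arXiv:2410.13507.

[HJ] T. Holm, P. Jørgensen, *Weak friezes and frieze pattern determinants*, arXiv:2212.11723.

[SM] G. Strang, S. MacNamara, *A local inverse formula and a factorization*, arXiv:1610.01230.
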